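\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\Th{\Theta}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\ch{{\rm ch}}
\def\Td{{\rm Td}}
\def\SSym{{\rm SSym}}
\def\Perf{{\rm Perf}}
\def\cExt{\mathcal{E}{\rm xt}}
\def\Ks{K^{\rm sst}}
\def\Kt{K^{\rm top}}
\def\bH{\overline{H}}
\def\ra{\rightarrow}

\title{The vertex algebra of complexes on an arbitrary smooth projective variety}
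\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We determine Joyce's vertex algebra on the rational homology of the moduli stack of perfect complexes for every smooth complex projective variety $X$, and for every saturated dg-category, in terms of semi-topological K-theory. This removes the class D hypothesis from a theorem of Gross. The answer is a super-lattice vertex algebra exactly when the semi-topological and topological K-groups of $X$ agree rationally in positive degrees. We also compute the integral homology modulo torsion when $X$ is in class D or has dimension at most $4$, and show that the formula fails in dimension $5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\A$ be a saturated $\C$-dg-category and let $\M$ be its moduli stack of objects. Joyce \cite{Joy} makes the shifted homology $\hat H_\ast(\M,R)$ into a graded vertex algebra over any commutative ring $R$. The input is a perfect complex $\Th$ on $\M\times\M$ and a system of signs $\ep_{\al,\be}$. Wall-crossing formulas for virtual classes are written in the associated Lie algebra \cite{GJT}, so it is useful to know this vertex algebra explicitly.

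Throughout, $X$ is a smooth connected complex projective variety. For $\A=\Perf(X)$ there are two \emph{standard choices} of $\Th$, built from the Ext complex and the exchange of factors $\si$:
\begin{itemize}
\item $\Th=\cExt^\vee\oplus\si^\ast\cExt[2n]$, for any $X$, and
\item $\Th=\cExt^\vee$, for $X$ Calabi--Yau of even dimension.
\end{itemize}

For quivers, Joyce found a lattice vertex algebra. Gross \cite{Gr} considered the comparison map $\Xi:\Ks_i(X)\ra\Kt_i(X)=KU^{-i}(X^{\rm an})$ from semi-topological to topological K-theory. He says that $X$ is \emph{in class D} if $\Xi$ is bijective for $i\geq1$ and injective for $i=0$. For such $X$ he identified $\hat H_\ast(\M,\Q)$ with a generalized super-lattice vertex algebra on $\Kt_0(X)\oplus\Kt_1(X)$. Bojko--Lim--Moreira \cite{BLM} corrected and rederived this statement. For $X$ in class D with $H^{p,q}(X)=0$ whenever $|p-q|>1$, they expressed Virasoro constraints through a conformal vector on a variant for pairs. Lim--Moreira \cite{LM} obtained lattice descriptions for further dg-categories, under assumptions suited to quivers.

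Class D contains curves and surfaces, but no variety with $h^{p,0}\neq0$ for some $p\geq3$. In particular it contains no Calabi--Yau 3-fold or 4-fold. Outside class D one has Gross's description of the underlying vector space,
\begin{equation}
\label{eq:states}
H_\ast(\M,\Q)\cong\Q[\Ks_0]\otimes\SSym[\Ks_{>0}],
\end{equation}
which Anderson--Joyce \cite{AJ} use for arbitrary 3-folds. Here $\SSym[E]$ is the free graded-commutative $\Q$-algebra on $E\otimes\Q$. In general Joyce's fields are a bicharacter twist, in the sense of Borcherds \cite{Bor2}, of a commutative vertex algebra (see Latyntsev \cite{Lat}).

We compute the fields with no hypothesis on $X$ or $\A$. We work with homotopy classes instead of tautological cohomology classes, and the point is that on them the translation operator $D$ is the Bott map $b:\Ks_i\ra\Ks_{i+2}$. For $x\in\Ks_i$ and $y\in\Ks_j$ let $\chi(x,y)$ be the integral of $\ch(\Th)$ over $x\times y:S^i\times S^j\ra\M\times\M$, where $S^0$ is read as a point. For a variety $X$, let $F_i\subset H^\ast(X,\Q)$ be the image of $\ch\circ\Xi$ on $\Ks_i(X)\otimes\Q$. Then $F_0\subset F_2\subset\cdots$ and $F_1\subset F_3\subset\cdots$ exhaust the even and the odd cohomology.

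\begin{thm}[see Thms.~\ref{thm:fields} and \ref{thm:variety}]
\label{thm:A}
Let $\A$ be any saturated $\C$-dg-category, with any choice of Joyce's data $\Th,\ep$.
\begin{itemize}
\item[1.] The isomorphism (\ref{eq:states}) identifies $\hat H_\ast(\M,\Q)$ with the graded vertex algebra $V(\Ks_\ast(\A))$ generated by the explicit fields (\ref{eq:xfield}) and (\ref{eq:gamma}), which depend only on $b$, $\chi$ and $\ep$. In particular, for $x\in\Ks_i$ and $y\in\Ks_j$ with $i,j\geq1$ and $i+j=2k$,
$$Dx=bx,\qquad Y(x,z)Y(y,w)\sim\frac{(-1)^{k-1}(k-1)!\,\chi(x,y)}{(z-w)^k}.$$
\item[2.] Let $\A=\Perf(X)$ with a standard $\Th$. Let $T\subset\Ks_\ast(X)$ be the kernel of $\ch\circ\Xi$ and let $\Lambda=\ch(\Ks_0(X))$. Then
$$\hat H_\ast(\M,\Q)\cong V(T)\otimes V^{\rm red},$$
where $V(T)$ is commutative and $V^{\rm red}$ is the vertex subalgebra
\begin{equation}
\label{eq:red}
\Q[\Lambda]\otimes{\rm Sym}\Big(\bigoplus_{n\geq1}F_{2n}\otimes t^{-n}\Big)\otimes\bigwedge\Big(\bigoplus_{n\geq0}F_{2n+1}\otimes t^{-n-\frac12}\Big)
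\end{equation}
of the generalized super-lattice vertex algebra of $\Lambda\subset H^\ast(X,\Q)$.
\end{itemize}
\end{thm}

In class D, part 1 is Gross's theorem. The next result gives the exact range in which a lattice description exists, even if arbitrary isomorphisms are allowed.

\begin{thm}[see Thm.~\ref{thm:converse}]
\label{thm:B}
Let $V=\hat H_\ast(\M,\Q)$ for $\A=\Perf(X)$ with a standard $\Th$.
\begin{itemize}
\item[1.] $V$ is isomorphic, as a graded vertex algebra, to some generalized super-lattice vertex algebra if and only if $\Ks_i(X)\otimes\Q\ra\Kt_i(X)\otimes\Q$ is bijective for all $i\geq1$.
\item[2.] $V$ has a conformal vector with $L_0=\frac12\deg$ if and only if this condition holds and $\dim X$ is even.
\item[3.] If $V\otimes\C$ has any conformal vector, then $\dim X$ is even and $H^{p,q}(X)=0$ for $|p-q|\geq3$.
\end{itemize}
\end{thm}

We then pass to integer coefficients. Let $S_\Z\subset\SSym[\Kt_{>0}(X)]$ be the subring generated by the coefficients of
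\begin{equation}
\label{eq:SZ}
\exp\Big(\sum_{n\geq1}\frac{z^n}{n!}b^nv\Big)\quad(v\in\Kt_0(X)),\qquad\sum_{n\geq0}\frac{z^n}{n!}b^nw\quad(w\in\Kt_1(X)).
\end{equation}
The first family generates Borcherds' integral form of the Heisenberg algebra \cite{Bor1}, \cite{DG}. Put
\begin{equation}
\label{eq:VZ}
\begin{split}
W&=\{u\in\SSym[\Ks_{\geq2}(X)]:\Xi(u)\in S_\Z\},\\
V_\Z&=\Z[\Ks_0(X)]\otimes\textstyle\bigwedge_\Z\big(\Ks_1(X)/{\rm torsion}\big)\otimes W\ \subset\ H_\ast(\M,\Q).
\end{split}
\end{equation}

\begin{thm}[see Thm.~\ref{thm:integral} and Prop.~\ref{prop:five}]
\label{thm:C}
Suppose that $\dim X\leq4$, or that $X$ is in class D.
\begin{itemize}
\item[1.] $\hat H_\ast(\M,\Z)/{\rm torsion}$ is the vertex $\Z$-subalgebra $V_\Z$ of $V(\Ks_\ast(X))$. In class D it equals $\Z[\Ks_0(X)]\otimes S_\Z$.
\item[2.] $H_\ast(\M,\Z)$ is torsion-free if and only if $\Ks_i(X)$ is torsion-free for all $i\geq1$. In that case $\hat H_\ast(\M,R)\cong V_\Z\otimes R$ as vertex algebras, for every commutative ring $R$.
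\end{itemize}
The dimension bound is sharp: part 1 fails for a product of five elliptic curves.
\end{thm}

\begin{ex}
For a K3 surface, Theorem \ref{thm:C} gives the lattice description over every ring. For a quintic 3-fold it also gives the vertex algebra over every ring (Example \ref{ex:quintic}). For a very general sextic 4-fold, $V^{\rm red}$ is the tensor product of a lattice vertex algebra of rank $5$ with $2605$ fields whose operator products have poles of order four (Example \ref{ex:sextic}).
\end{ex}

\begin{rem}
These theorems express the vertex algebra through the groups $\Ks_i(X)$. They do not compute those groups, which are unknown in general. For arbitrary $X$ we prove only the inclusion $H_\ast(\M,\Z)/{\rm torsion}\subset V_\Z$. We do not describe the torsion subgroup when it is non-zero.
\end{rem}

Section 2 treats the homology of $ku$-modules and states the results on semi-topological K-theory that we use. Section 3 constructs the vertex algebras $V(K)$ and studies their centres and conformal vectors. Section 4 recalls Joyce's construction and proves Theorem \ref{thm:C}, with the Quillen--Lichtenbaum theorem as the main input. Section 5 computes the fields and proves Theorems \ref{thm:A} and \ref{thm:B}.

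\section{Algebraic topology background}

\subsection*{Homology of $ku$-modules}

Let $E$ be a module spectrum over connective complex K-theory $ku$. Write $E_i=\pi_iE$ and $M=\Om^\infty E$. Addition $\Phi:M\times M\ra M$ makes $H_\ast(M,\Q)$ a Hopf algebra. Multiplication by the line bundle $L=\mathcal{O}(1)$ gives an action $\Psi:\CP^\infty\times M\ra M$. Let $b=L|_{\CP^1}-1\in\pi_2ku$ and $t_n=[\CP^n]$. Put
$$\mathcal{D}(z)u=\sum_{n\geq0}z^n\Psi_\ast(t_n\boxtimes u),\qquad Du=\Psi_\ast(t_1\boxtimes u).$$
For $\al\in E_0$ let $e^\al$ be the class of a point in the component $\al$. For $x\in E_i$ with $i\geq1$ we also write $x$ for its rational Hurewicz image.

\begin{prop}
\label{prop:D}
We have $H_\ast(M,\Q)=\Q[E_0]\otimes\SSym[E_{>0}]$, with $e^\al$ group-like and $E_{>0}$ primitive. The operator $D$ is the derivation with $Dx=bx$ and $De^\al=e^\al\cdot b\al$, and $\mathcal{D}(z)=e^{zD}$. Hence
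\begin{equation}
\label{eq:translate}
\mathcal{D}(z)x=\sum_{n\geq0}\frac{z^n}{n!}b^nx,\qquad\mathcal{D}(z)e^\al=e^\al\exp\Big(\sum_{n\geq1}\frac{z^n}{n!}b^n\al\Big).
\end{equation}
\end{prop}
\begin{proof}
The first claim is the Milnor--Moore theorem \cite[Appendix]{MM}, which needs no finiteness assumption. Since $\Psi$ is an action and $t_1^n=n!\,t_n$, we have $\mathcal{D}(z)=e^{zD}$. Since $\Psi$ distributes over $\Phi$ and $t_1$ is primitive, $D$ is a derivation.

Let $x\in E_i$ with $i\geq1$. In $E^0(S^2\times S^i)$ we have
$$L\cdot x=(L-1)\cdot x+x=q^\ast(bx)+p^\ast x,$$
where $q$ is the collapse onto $S^{i+2}$ and $p$ is the projection to $S^i$. So $Dx$ is obtained by applying $(bx\circ q)_\ast\otimes(x\circ p)_\ast$ to the coproduct of $[S^2\times S^i]$ and multiplying. Now $q_\ast$ kills $[S^2]$ and $[S^i]$, while $p_\ast$ kills $[S^2\times S^i]$. Only the term $bx$ remains. Similarly $L\cdot\al=b\al+\al$ in $E^0(S^2)$, which gives $De^\al=e^\al\cdot b\al$.
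\end{proof}

\subsection*{Integral classes}

For a space $N$ let $\bH(N)\cong H_\ast(N,\Z)/{\rm torsion}$ be the image of integral homology in rational homology. It is the kernel of $H_\ast(N,\Q)\ra H_\ast(N,\Q/\Z)$. By the K\"unneth theorem, $\bH(N\times N')=\bH(N)\otimes\bH(N')$.

We say that $f:N\ra N'$ \emph{detects integrality} if $f_\ast^{-1}\bH(N')=\bH(N)$. This holds when $f$ is injective on $H_\ast(-,\Q/\Z)$, for instance when $f$ has a left homotopy inverse.

Let $E$ be a $KU$-module with finitely generated homotopy groups. Decompose $E_0$ and $E_1$ into cyclic groups. A generator of infinite order gives a map to $E$ from a shift of $KU$, and a generator of order $m$ gives a map from a shift of $KU/m$. Together these maps give an equivalence
\begin{equation}
\label{eq:split}
E\simeq KU^{\oplus r}\oplus\Sigma KU^{\oplus s}\oplus P,
\end{equation}
where $P$ has finite homotopy groups. We write $\Om^\infty_0$ for identity components.

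\begin{lem}
\label{lem:periodic}
For such $E$, the ring $\bH(\Om_0^\infty E)$ is generated by the coefficients of the series (\ref{eq:SZ}) with $v\in E_0$ and $w\in E_1$.
\end{lem}
\begin{proof}
By (\ref{eq:translate}) these series are $e^{-v}\mathcal{D}(z)e^v$ and $\mathcal{D}(z)w$, so their coefficients are integral. By (\ref{eq:split}), $\Om_0^\infty E$ is the product of $BU^r\times U^s$ with a rationally acyclic space. Classically, $H_\ast(BU,\Z)$ is the polynomial ring on the images of the $t_n$, $n\geq1$, under $L-1:\CP^\infty\ra BU$, and $H_\ast(U,\Z)$ is the exterior ring on the classes $\Psi_\ast(t_n\boxtimes[S^1])$, $n\geq0$. These generators are among the coefficients.
\end{proof}

\subsection*{Semi-topological K-theory}

The homology of a stack means that of its Betti realization. We use the following known results.

\begin{thm}
\label{thm:known}
Let $\A$ be a saturated $\C$-dg-category and let $d=\dim X$.
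\begin{itemize}
\item[a.] {\rm(Blanc \cite[Thms.~4.5, 4.21]{Bl}, Antieau--Heller \cite[Thm.~2.3]{AH}.)} There is a connective $ku$-module $\Ks(\A)$ with $\M^{\rm Betti}\simeq\Om^\infty\Ks(\A)$. Its addition is induced by direct sum. Its module structure is induced by tensoring with complexes of vector spaces, whose stack realizes to $\Z\times BU$. For $\A=\Perf(X)$ it is Friedlander--Walker's $\Ks(X)$.
\item[b.] {\rm(Friedlander--Walker \cite[Thm.~32]{FW2}.)} The multiplicative map $\Xi$ induces an equivalence $\Ks(X)[b^{-1}]\simeq\Kt(X)$.
\item[c.] For a smooth quasi-projective variety, algebraic and semi-topological K-theory agree with $\Z/m$ coefficients \cite{FW2}, \cite{AH}. The map $K_i(X,\Z/m)\ra\Kt_i(X,\Z/m)$ is bijective for $i\geq d-1$ and injective for $i=d-2$. This is the Quillen--Lichtenbaum theorem, a consequence of the norm residue theorem of Rost and Voevodsky (see \cite{PW}, \cite{AE}).
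\item[d.] {\rm(Friedlander--Walker \cite{FW1}, Friedlander--Lawson \cite{FL}, Friedlander--Mazur \cite{FM}.)} Under Poincar\'e duality, $F_i$ is the sum over $r$ of the images of the rational Lawson homology groups $L_rH_{2r+i}(X)$, where $L_r=L_0$ for $r<0$. In particular
$$H^{2d-i}(X,\Q)\subset F_i\subset\bigoplus_{|p-q|\leq i}H^{p,q}(X).$$
\end{itemize}
\end{thm}

On homotopy groups, $\Xi$ sends $x:S^i\ra\M^{\rm Betti}$ to the pullback of the universal complex to $X^{\rm an}\times S^i$. See the first half of the proof of \cite[Prop.~4.14]{Gr}, which does not use class D. In particular $\Xi$ commutes with taking duals.

\section{Graded vertex algebras}

We refer to Kac \cite{Kac} for vertex algebras. Ours are $\Z$-graded, parity is the degree modulo $2$, and $z$ has degree $-2$. We write $Y(u,z)=\sum_nu_{(n)}z^{-n-1}$. All brackets are supercommutators.

\begin{dfn}
\label{dfn:bott}
A \emph{Bott lattice} is a graded abelian group $K=\bigoplus_{i\geq0}K_i$ with an endomorphism $b$ of degree $2$, a biadditive form $\chi:K\times K\ra\Q$ which is integral on $K_0\times K_0$, and signs $\ep_{\al,\be}$ for $\al,\be\in K_0$. For $x\in K_i$ and $y\in K_j$ we require that $\chi(x,y)=0$ if $i+j$ is odd, and that
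\begin{equation}
\label{eq:bott}
\chi(y,x)=(-1)^{ij+k}\chi(x,y),\qquad\chi(bx,y)=\chi(x,y)=-\chi(x,by)
\end{equation}
if $i+j=2k$. The signs must satisfy $\ep_{\al,0}=\ep_{0,\al}=1$ and
\begin{equation}
\label{eq:signs}
\ep_{\al,\be}\ep_{\be,\al}=(-1)^{\chi(\al,\be)+\chi(\al,\al)\chi(\be,\be)},\qquad\ep_{\al,\be}\ep_{\al+\be,\ga}=\ep_{\al,\be+\ga}\ep_{\be,\ga}.
\end{equation}
No finite generation is assumed.
\end{dfn}

Consider the graded-commutative algebra
$$V(K)=\bigoplus_{\be\in K_0}V^\be,\qquad V^\be=e^\be\otimes\SSym[K_{>0}],$$
in which the $e^\be$ are central. Let $D$ be the derivation with $Dx=bx$ and $De^\be=e^\be\cdot b\be$. For the vertex algebra grading, we shift the degrees in $V^\be$ up by $\chi(\be,\be)$. Put
$$\ell_k(z)=\partial_z^k\log z=(-1)^{k-1}(k-1)!\,z^{-k}\qquad(k\geq1),$$
and set $\ell_k=0$ for $k\notin\Z$.

For $x\in K_i$ with $i\geq0$ we define two operators. The operator $x^-(z)$ is multiplication by $\sum z^nb^nx/n!$, summed over $n\geq0$ if $i\geq1$ and over $n\geq1$ if $i=0$. The operator $x^+(z)$ is the left derivation of parity $i$ with
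\begin{equation}
\label{eq:plus}
\begin{split}
x^+(z)y&=\chi(x,y)\,\ell_{(i+j)/2}(z)\qquad(y\in K_j,\ j\geq1),\\
x^+(z)e^\be&=\begin{cases}\chi(x,\be)\,\ell_{i/2}(z)\,e^\be,&i\geq1,\\0,&i=0.\end{cases}
\end{split}
\end{equation}
For $x\in K_i$ with $i\geq1$ and for $\al\in K_0$, define fields whose restrictions to $V^\be$ are
\begin{align}
x(z)&=(-1)^{i\chi(\be,\be)}\big(x^-(z)+x^+(z)\big),\label{eq:xfield}\\
\Ga_\al(z)&=\ep_{\al,\be}\,z^{\chi(\al,\be)}\,e^\al\exp(\al^-(z))\exp(\al^+(z)).\label{eq:gamma}
\end{align}
The following is a variant of the lattice construction, and an instance of the bicharacter construction of \cite{Bor2}.

\begin{prop}
\label{prop:exist}
There is a unique graded vertex algebra structure on $V(K)$ with vacuum $1$ such that $Y(x,z)=x(z)$ and $Y(e^\al,z)=\Ga_\al(z)$. Its translation operator is $D$.
\end{prop}
\begin{proof}
We check the hypotheses of the reconstruction theorem \cite[Thm.~4.5]{Kac}. The fields create $x$ and $e^\al$ from the vacuum. They generate $V(K)$, because $x_{(-1)}$ is multiplication by $\pm x$.

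From (\ref{eq:bott}), by evaluating on generators, we get $[D,x^\pm(z)]=\partial_zx^\pm(z)$ for $i\geq1$, and $[D,\al^+(z)]=\partial_z\al^+(z)+\chi(\al,\be)z^{-1}$ on $V^\be$. Also $D$ and $\partial_z$ agree on $e^\al\exp(\al^-(z))$. So the fields are translation covariant.

For locality, note that operators with the same superscript $\pm$ supercommute. Let $x\in K_i$ with $i\geq0$, let $y\in K_j$ with $j\geq1$, and let $\be\in K_0$. Taylor's formula and (\ref{eq:bott}) give
\begin{align*}
[x^+(z),y^-(w)]&=\chi(x,y)\,\ell_{(i+j)/2}(z-w),\\
[x^+(z),\be^-(w)]&=\chi(x,\be)\big(\ell_{i/2}(z-w)-\ell_{i/2}(z)\big).
\end{align*}
Here we expand in non-negative powers of $w$, and for $i=0$ the last difference means $\log(1-w/z)$. Let $\delta_k$ be the expansion of $\ell_k(z-w)$ in powers of $w$ minus its expansion in powers of $z$. It is killed by a power of $z-w$. Using the symmetry in (\ref{eq:bott}) we obtain, for $i,j\geq1$,
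$$[x(z),y(w)]=\chi(x,y)\,\delta_{(i+j)/2},\qquad[x(z),\Ga_\be(w)]=\chi(x,\be)\,\delta_{i/2}\,\Ga_\be(w).$$
The sign in (\ref{eq:xfield}) supplies the Koszul sign in the second bracket. Finally, on $V^\ga$,
\begin{multline*}
\Ga_\al(z)\Ga_\be(w)=\ep_{\al,\be}(z-w)^{\chi(\al,\be)}\,\ep_{\al+\be,\ga}\,z^{\chi(\al,\ga)}w^{\chi(\be,\ga)}\\
\cdot e^{\al+\be}\exp(\al^-(z)+\be^-(w))\exp(\al^+(z)+\be^+(w)).
\end{multline*}
By (\ref{eq:signs}), $\Ga_\al$ and $\Ga_\be$ are mutually local.
\end{proof}

The algebra $V(K)$ does not change if $K_i$ is replaced by $K_i\otimes\Q$ for $i\geq1$. We make this replacement in the proofs of this section.

\begin{dfn}
\label{dfn:lattice}
Let $A^+,A^-$ be abelian groups of finite rank with symmetric $\Q$-valued forms $\chi$. Let $\iota:B\ra A^+$ be a homomorphism such that $\chi$ is integral on $B$, and choose signs on $B$ as in Definition \ref{dfn:bott}. Put
$$K_0=B,\qquad K_{2n}=b^nA^+\quad(n\geq1),\qquad K_{2n+1}=b^nA^-\quad(n\geq0),$$
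with $b\al=b\iota(\al)$ and $\chi(b^mv,b^nw)=(-1)^n\chi(v,w)$. Then $V(K)$ is the \emph{generalized super-lattice vertex algebra} of these data. The usual notation is $v\otimes t^{-n}=b^nv/(n-1)!$ for $v\in A^+$, and $w\otimes t^{-n-\frac12}=b^nw/n!$ for $w\in A^-$.
\end{dfn}

The elements of $bA^+$ are Heisenberg currents, and those of $A^-$ are free fermions.\footnote{Here we follow \cite{BLM}. The symplectic fermions of \cite[\S3]{Gr} have a double pole, which the grading forbids between two elements of degree $1$.} Call a Bott lattice \emph{periodic} if, for all $i\geq1$, the space $K_i\otimes\Q$ is finite-dimensional and $b:K_i\otimes\Q\ra K_{i+2}\otimes\Q$ is bijective. The generalized super-lattice vertex algebras are exactly the $V(K)$ with $K$ periodic.

\begin{prop}
\label{prop:tensor}
Let $T\subset K$ consist of the elements killed by $mb^n$ for some $m,n\geq1$. Suppose that $K_0/T_0$ is finitely generated. Then $V(T)$ is commutative, and $V(K)\cong V(T)\otimes V(K/T)$ for a suitable choice of signs on $K_0/T_0$.
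\end{prop}
\begin{proof}
By (\ref{eq:bott}) we have $\chi(T,K)=0$. The group $K_0/T_0$ is free, and $b$ is injective on $(K/T)\otimes\Q$. So we can build a section of $K\ra K/T$ commuting with $b$, one degree at a time: it is forced on the rational span of the image of $b$, and we choose it freely on a complement. Thus $K=T\oplus K/T$ orthogonally. Restrict the signs to the two summands.

By the formulas in the proof of Proposition \ref{prop:exist}, the fields of $V(T)$ have no poles and supercommute with all fields. Hence $u\otimes v\mapsto u_{(-1)}v$ is a morphism of vertex algebras $V(T)\otimes V(K/T)\ra V(K)$. On monomials it is $u\otimes v\mapsto\pm uv$, so it is bijective.
\end{proof}

A conformal vector $\om$ satisfies $\om_{(0)}=D$, and one writes $L_0=\om_{(1)}$.

\begin{prop}
\label{prop:conformal}
Let $K$ be a Bott lattice.
\begin{itemize}
\item[1.] Suppose that $\om_{(0)}=D$ for some $\om\in V(K)$, and let $x\in K_i\otimes\Q$ with $i\geq1$. If $\chi(x,K)=0$, then $bx=0$. If $i\geq4$, or if $i=3$ and $\chi(x,K_1)=0$, then $bx\in b^2K_{i-2}\otimes\Q$.
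\item[2.] $V(K)$ has a conformal vector with $L_0=\frac12\deg$ if and only if $K$ is periodic and $\chi$ is non-degenerate on $K_1\otimes\Q$ and on $K_2\otimes\Q$.
\end{itemize}
\end{prop}
\begin{proof}
The equations $\om_{(0)}=D$ and $\om_{(1)}=\frac12\deg$ are preserved if we replace $\om$ by its component of degree $4$ in $V^0$, and we do so. For $n\geq0$ let $y_n\in K_{>0}$ be the linear part of the polynomial $x_{(n)}\om$. Skew-symmetry reads
$$\om_{(m)}x=\sum_{n\geq0}(-1)^{m+n+1}\frac{D^n}{n!}\,x_{(m+n)}\om.$$
Since $D$ preserves polynomial degree on $V^0$, the case $m=0$ gives
\begin{equation}
\label{eq:Lminus}
bx=-y_0+by_1-\tfrac12b^2y_2+\cdots.
\end{equation}
On $V^0$, the operator $x_{(n)}$ is a multiple of the derivation $\chi(x,-)$ in the variables $K_{2n+2-i}$, and it vanishes if $2n+2\leq i$. So all $y_n$ vanish if $\chi(x,K)=0$, and $y_0=y_1=0$ in the other two cases of part 1. This proves part 1.

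Suppose that also $\om_{(1)}=\frac12\deg$. The case $m=1$ gives
\begin{equation}
\label{eq:Lzero}
\tfrac i2\,x=y_1-by_2+\cdots.
\end{equation}
If $x$ is orthogonal to the finitely many variables occurring in $\om$, this forces $x=0$. Hence each $K_i$ with $i\geq1$ is finite-dimensional and contains no non-zero element orthogonal to $K_{>0}$. As $\chi(x,-)=\chi(bx,-)$, the map $b$ is injective on $K_{>0}$.

For $i\geq4$, (\ref{eq:Lzero}) shows that $x\in bK_{i-2}$. For $i=3$ we have $y_0=0$, so we may cancel $b$ in (\ref{eq:Lminus}). Then $x\equiv y_1\equiv\frac32x$ modulo $bK_1$, and so $x\in bK_1$. Thus $K$ is periodic, and non-degeneracy follows.

Conversely, take dual bases $a_l,a^l$ of $K_2$ for $-\chi$, and dual bases $\phi_l,\phi^l$ of $K_1$ for $\chi$. Then
$$\om=\tfrac12\sum a_la^l+\tfrac12\sum(b\phi_l)\phi^l$$
is the usual conformal vector of free bosons and fermions \cite[\S\S3.5, 3.6, 5.5]{Kac}. It gives $K_1$, $K_2$ and $e^\al$ the weights $\frac12$, $1$ and $\frac12\chi(\al,\al)$.
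\end{proof}

\begin{prop}
\label{prop:invariant}
If $V(K)\cong V(K')$ as graded vertex algebras and $K'$ is periodic, then $K$ is periodic.
\end{prop}
\begin{proof}
Let $K^\perp$ be the radical of $\chi$. By (\ref{eq:bott}), it is also the orthogonal of $K_{>0}$, and $x\in K^\perp$ if and only if $bx\in K^\perp$. Hence $K$ is periodic if and only if both $K^\perp$ and $K/K^\perp_{>0}$ are. We express these two conditions intrinsically.

Let $Z=\{v:u_{(n)}v=0\text{ for all }u\text{ and all }n\geq0\}$ be the centre of $V(K)$. We claim that $Z=V(K^\perp)$. The fields of $V(K^\perp)$ supercommute with all fields, so $V(K^\perp)\subset Z$. Conversely, $Z$ is the sum of its intersections with the $V^\be$. Let $0\neq e^\be f\in Z$, and let $x\in K_i$ with $i\geq1$. Up to a non-zero factor, $x_{(n)}$ acts on $V^\be$ as the scalar $\chi(x,\be)$ if $2n+2=i$, and as the derivation $\chi(x,-)$ in the variables $K_{2n+2-i}$ if $2n+2>i$. All these operators kill $e^\be f$. So $\be\in K_0^\perp$ and, as we are in characteristic zero, $f\in\SSym[K^\perp_{>0}]$. This proves the claim.

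The centre is a non-negatively graded ring under $u_{(-1)}v$. Let $Z_+$ be its part of positive degree. Then $Z_+/Z_+^2=Z_0\otimes K^\perp_{>0}$ as a $Z_0$-module, with $D$ acting as $1\otimes b$. So the graded vertex algebra determines whether $K^\perp$ is periodic.

The quotient of $V(K)$ by the ideal generated by $Z_+$ is $V(K/K^\perp_{>0})$. The radical of $K/K^\perp_{>0}$ vanishes in positive degrees. By Proposition \ref{prop:conformal}, $K/K^\perp_{>0}$ is therefore periodic if and only if this quotient has a conformal vector with $L_0=\frac12\deg$.
\end{proof}

\section{Homology calculations}

We first recall Joyce's construction \cite{Joy} (see also \cite[\S4]{Gr}, \cite{GJT}, \cite{GU}). Let $\M=\coprod_\al\M_\al$ be the decomposition into components, indexed by $\al\in\Ks_0(\A)$. The perfect complex $\Th$ on $\M\times\M$ is required to satisfy three conditions:
\begin{itemize}
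\item[i.] it is additive under direct sum in each variable,
\item[ii.] it has weights $1$ and $-1$ for the actions of $[\ast/\mathbb{G}_m]$ on the two factors, and
\item[iii.] $\si^\ast\Th\cong\Th^\vee[2n]$ for some $n\in\Z$.
\end{itemize}
Its rank on $\M_\al\times\M_\be$ is $\chi(\al,\be)$, and the signs are as in Definition \ref{dfn:bott}. Put $\hat H_n(\M_\al,R)=H_{n-\chi(\al,\al)}(\M_\al,R)$. For $u\in H_a(\M_\al,R)$ and $v\in H_\ast(\M_\be,R)$ define
\begin{equation}
\label{eq:joyce}
Y(u,z)v=\ep_{\al,\be}(-1)^{a\chi(\be,\be)}\sum_{i\geq0}z^{\chi(\al,\be)-i}\,\Phi_\ast(\mathcal{D}(z)\boxtimes{\rm id})\big((u\boxtimes v)\cap c_i(\Th)\big).
\end{equation}
Joyce proves that this makes $\hat H_\ast(\M,R)$ a graded vertex algebra with vacuum $e^0$. The formula commutes with change of coefficients. So $\bH(\M)$ is a vertex $\Z$-subalgebra of $\hat H_\ast(\M,\Q)$, and $\hat H_\ast(\M,R)\cong\bH(\M)\otimes R$ when $H_\ast(\M,\Z)$ is torsion-free.

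Theorem \ref{thm:known}a and Proposition \ref{prop:D} describe $H_\ast(\M,\Q)$ and $\mathcal{D}(z)$. In the rest of this section we take $\A=\Perf(X)$ and locate $\bH(\M)$ inside $H_\ast(\M,\Q)$. We abbreviate $K=\Ks(X)$ and $\Kt=\Kt(X)$. Let $C$ be the fibre of $\Xi:K\ra\Kt$, so that there are exact sequences
$$\Kt_{i+1}\stackrel{\partial}{\longrightarrow}C_i\longrightarrow K_i\stackrel{\Xi}{\longrightarrow}\Kt_i\stackrel{\partial}{\longrightarrow}C_{i-1}.$$

\begin{dfn}[after Addington--Elmanto \cite{AE}]
We write $\dim_{\rm LQ}X\leq4$ if, for all $m$, the map $K_i(X,\Z/m)\ra\Kt_i(X,\Z/m)$ is bijective for $i\geq3$ and injective for $i=2$.
\end{dfn}

The condition says that $\pi_i(C/m)=0$ for all $m$ and all $i\geq2$. Equivalently,
\begin{equation}
\label{eq:LQ}
C_1\text{ is torsion-free, and }C_i\text{ is a $\Q$-vector space for all }i\geq2.
\end{equation}
It holds when $\dim X\leq4$, by Theorem \ref{thm:known}c. It holds in class D, where $C_i=0$ for $i\geq0$.

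\begin{thm}
\label{thm:integral}
For every $X$ we have $\bH(\M)\subset V_\Z$. If $\dim_{\rm LQ}X\leq4$, then
\begin{itemize}
\item[1.] $\bH(\M)=V_\Z$, which equals $\Z[K_0]\otimes S_\Z$ if $X$ is in class D, and
\item[2.] $H_\ast(\M,\Z)$ is torsion-free if and only if $K_i$ is torsion-free for all $i\geq1$.
\end{itemize}
\end{thm}
\begin{proof}
All components are translates of $M_0=\Om_0^\infty K$, so it suffices to treat $M_0$. Put $M^{\rm top}=\Om_0^\infty\Kt$ and $S=H_\ast(M^{\rm top},\Q)$. Lemma \ref{lem:periodic} gives $\bH(M^{\rm top})=S_\Z$. In class D we have $M_0\simeq M^{\rm top}$, so $\bH(M_0)=S_\Z$. Write $\overline K_1=K_1/{\rm torsion}$.

\emph{Step 1: the inclusion.} Choose a basis of $\Kt_1$ modulo torsion. It gives an H-map $\pi:M^{\rm top}\ra(S^1)^s$ and, by adding representing loops, a map $\iota:(S^1)^s\ra M^{\rm top}$. On rational homology, $\iota\pi$ induces the Hopf algebra endomorphism which fixes $\Kt_1$ and kills $\Kt_{\geq2}$. Hence $\rho={\rm id}-\iota\pi$ induces the Hopf algebra endomorphism which kills $\Kt_1$ and fixes $\Kt_{\geq2}$.

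The classifying map to $B\overline K_1$ and the map $\rho\,\Xi$ together give $f:M_0\ra B\overline K_1\times M^{\rm top}$. On rational homology,
$$f_\ast={\rm id}\otimes\Xi:\ \textstyle\bigwedge_\Z\overline K_1\otimes\SSym[K_{\geq2}]\longrightarrow\bigwedge_\Z\overline K_1\otimes S.$$
The integral homology of a torsion-free abelian group is its exterior algebra, which is torsion-free. So the integral classes in the target form $\bigwedge_\Z\overline K_1\otimes S_\Z$. By definition, $W$ is the kernel of $\SSym[K_{\geq2}]\ra S/S_\Z$. As $\bigwedge_\Z\overline K_1$ is flat, the preimage of the integral classes is $\bigwedge_\Z\overline K_1\otimes W$. This contains $\bH(M_0)$.

\emph{Step 2: the universal cover.} From now on assume (\ref{eq:LQ}). Let $\widetilde M=\Om^\infty\tau_{\geq2}K$ be the universal cover of $M_0$. The group $Q=\Kt_2/\Xi(K_2)$ is finitely generated and embeds in $C_1$, so it is free. Let $N$ be the infinite loop space of the fibre of $\tau_{\geq2}\Kt\ra\Sigma^2HQ$. Then $\Xi$ lifts to an infinite loop map $g:\widetilde M\ra N$.

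The fibre of $\tau_{\geq2}K\ra\tau_{\geq2}\Kt$ has $\pi_1=Q$ and $\pi_i=C_i$ for $i\geq2$. So the fibre of $g$ is simply connected, with homotopy groups $C_i$ for $i\geq2$. These are $\Q$-vector spaces. The reduced integral homology groups of the fibre are therefore $\Q$-vector spaces, and its reduced $\Q/\Z$-homology vanishes. By the Serre spectral sequence,
\begin{equation}
\label{eq:QZ}
g_\ast:H_\ast(\widetilde M,\Q/\Z)\stackrel{\cong}{\longrightarrow}H_\ast(N,\Q/\Z).
\end{equation}

Since $Q$ is free, we can choose the splitting (\ref{eq:split}) of $\Kt$ so that $\Xi(K_2)$ is the sum of $\pi_2P$ and the groups $\pi_2$ of the first $a$ copies of $KU$. Then $N\ra M^{\rm top}$ is the product of the two maps
\begin{equation}
\label{eq:N}
BU^a\times BSU^{r-a}\times SU^s\longrightarrow BU^r\times U^s,\qquad\Om^\infty\tau_{\geq2}P\longrightarrow\Om_0^\infty P.
\end{equation}
The first has a left homotopy inverse, because $BU\simeq BSU\times\CP^\infty$ and $U\simeq SU\times S^1$ as spaces. The second is a map between rationally acyclic spaces. So $N\ra M^{\rm top}$ detects integrality. By (\ref{eq:QZ}), so does $\widetilde M\ra M^{\rm top}$. This says that $\bH(\widetilde M)=W$.

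The ring $\bH(M_0)$ contains $\overline K_1$ and $\bH(\widetilde M)$. With Step 1, this proves part 1.

\emph{Step 3: torsion.} Both conditions in part 2 imply that $K_1=H_1(M_0,\Z)$ is torsion-free, so assume this. The cover of $M_0$ belonging to a finitely generated subgroup $\Z^n\subset K_1$ is equivalent to $(S^1)^n\times\widetilde M$, by adding representing loops. The homology of $M_0$ is the filtered colimit of the homology of these covers, and $H_\ast(\widetilde M,\Z)$ injects into each term. So $H_\ast(M_0,\Z)$ is torsion-free if and only if $H_\ast(\widetilde M,\Z)$ is.

By (\ref{eq:QZ}), the latter holds if and only if the composite
$$H_\ast(\widetilde M,\Q)\longrightarrow H_\ast(N,\Q)\longrightarrow H_\ast(N,\Q/\Z)$$
is surjective. The kernel of the second map is finitely generated in each degree, and a non-zero $\Q$-vector space is not a finitely generated group. So the composite is surjective if and only if both maps are. By (\ref{eq:N}) and the Hurewicz theorem, the second is surjective if and only if $P=0$. Using Proposition \ref{prop:D} for the first, our condition becomes
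\begin{equation}
\label{eq:cond}
\Kt_\ast\text{ is torsion-free, and }\Xi\otimes\Q\text{ is surjective in degrees }\geq3.
\end{equation}

If (\ref{eq:cond}) holds and $i\geq2$, then $\partial:\Kt_{i+1}\ra C_i$ vanishes, because $C_i$ is torsion-free. So $K_i$ is an extension of a subgroup of $\Kt_i$ by $C_i$, and is torsion-free. Conversely, let $K_i$ be torsion-free for all $i\geq2$. Then $\Kt_\ast=K_\ast[b^{-1}]$ is torsion-free, and so is $C_i/\partial\Kt_{i+1}\subset K_i$. The quotient of a $\Q$-vector space by a non-zero finitely generated subgroup has torsion. Hence $\partial=0$ for $i\geq2$, and (\ref{eq:cond}) holds.
\end{proof}

\begin{ex}
\label{ex:quintic}
Let $X$ be a smooth complete intersection 3-fold in projective space. Its cohomology is torsion-free, and hence so is $\Kt_\ast$. We have $F_0=H^{\rm even}(X,\Q)$, and $F_3=H^3(X,\Q)=H^{\rm odd}(X,\Q)$ by Theorem \ref{thm:known}d. So $\Xi\otimes\Q$ is surjective in degrees $\geq2$. As in Step 3, $K_i$ is torsion-free for all $i\geq1$. Thus $\hat H_\ast(\M,R)\cong V_\Z\otimes R$ for every $R$.
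\end{ex}

\begin{prop}
\label{prop:five}
There is a product $X$ of five elliptic curves with $\bH(\M)\neq V_\Z$.
\end{prop}
\begin{proof}
We use two known results. First, there are elliptic curves $E_1,\dots,E_5$ and classes $a_l\in H^1(E_l,\Z/2)$ whose product is non-zero in $H^5(\C(X),\Z/2)$, where $X=\prod E_l$. This is due to Gabber; see \cite[Thm.~1.1]{CT}. Second, write $K^M_\ast$ for the Milnor K-theory of $\C(X)$. The norm residue theorem and the motivic spectral sequence show that $K_\ast(\C(X),\Z/16)$ is the polynomial ring over $K^M_\ast/16$ on the Bott element, a generator of $K_2(\C,\Z/16)$ \cite[Ch.~VI, \S4]{We}.

Let $J$ be the colimit of the ring spectra $\Ks(X')$ over the non-empty Zariski open sets $X'\subset X$. By Theorem \ref{thm:known}c, $\pi_\ast(J/16)=(K^M_\ast/16)[b]$. All these classes lift to $\pi_\ast J$. So $\pi_\ast J$ has no $2$-torsion and $\pi_\ast(J/2)=(K^M_\ast/2)[b]$.

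Put $G=J/b$. Then $\pi_\ast(G/2)=K^M_\ast/2$. Again all classes lift, so $\pi_\ast G$ has no $2$-torsion. As $G$ is a module over $ku/b=H\Z$, the space $\Om^\infty G$ is a product of Eilenberg--Mac Lane spaces. Therefore $K_5\ra\pi_5G$ factors through the Hurewicz map $h:K_5\ra H_5(M_0,\Z)$.

Curves are in class D, so we can lift $a_l$ to $x_l\in\Ks_1(E_l)=H^1(E_l,\Z)$. The image of $x_l$ in $\pi_1(J/2)=\C(X)^\times/2$ is the class of a function $f_l$. On a small enough open set $X'$, apply the determinant map $\Ks_1(X')\ra\Kt_1(X')\ra H^1(X',\Z/2)$. It shows that the Kummer class of $f_l$ is the restriction of $a_l$.

Let $x\in K_5$ be the external product of the $x_l$. Its image in $\pi_5(G/2)$ is the symbol $\{f_1,\dots,f_5\}$. This is non-zero, since its Galois symbol is $a_1\cdots a_5$.

Now $\Xi(x)=b^2w$ for some $w\in\Kt_1$, so $x/2\in W$ by (\ref{eq:SZ}). Suppose that $x/2\in\bH(\M)$. Then $h(x)=2u+\tau$ with $\tau$ torsion. The image of $\tau$ in $\pi_5G$ has odd order, so the image of $x$ in $\pi_5G$ is divisible by $2$. This is a contradiction.
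\end{proof}

\section{Field calculations}

Let $\A$ be any saturated $\C$-dg-category, with $\Th$ and $\ep$ as in Section 4. Write $K=\Ks_\ast(\A)$, and let $\eta$ be the counit of $H_\ast(\M,\Q)$. Put
$$\theta(u,v)=\langle\ch(\Th),u\boxtimes v\rangle\qquad(u,v\in H_\ast(\M,\Q)).$$
The form in the introduction is $\chi(x,y)=\theta(x,y)$, where an element $\al\in K_0$ is replaced by $e^\al$ on the right.

\begin{lem}
\label{lem:bott}
$(K,b,\chi,\ep)$ is a Bott lattice.
\end{lem}
\begin{proof}
Condition i.\ on $\Th$ gives
\begin{equation}
\label{eq:additive}
\theta(uu',v)=\theta(u,v)\eta(u')+\eta(u)\theta(u',v),
\end{equation}
and likewise in the second variable. The same holds for each $\ch_k$ separately. So $\chi$ is biadditive and $\theta(1,-)=0$.

By condition ii., pulling back along $\Psi$ in the first or second variable multiplies $\ch(\Th)$ by $e^{c_1(L)}$ or $e^{-c_1(L)}$. Hence $\theta(Du,v)=\theta(u,v)=-\theta(u,Dv)$. With Proposition \ref{prop:D} and (\ref{eq:additive}), this gives the second part of (\ref{eq:bott}).

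Condition iii.\ gives $\si^\ast\ch_k(\Th)=(-1)^k\ch_k(\Th)$. Since $\si_\ast(x\boxtimes y)=(-1)^{ij}y\boxtimes x$, the first part of (\ref{eq:bott}) follows.
\end{proof}

\begin{thm}
\label{thm:fields}
The isomorphism (\ref{eq:states}) is an isomorphism of graded vertex algebras $\hat H_\ast(\M,\Q)\cong V(\Ks_\ast(\A))$.
\end{thm}
\begin{proof}
The gradings and the vacuum vectors agree. By Proposition \ref{prop:exist}, it suffices to compute Joyce's fields for $e^\al$ and for $x\in K_i$ with $i\geq1$. We have
$$\sum_{k\geq0}z^{-k}c_k(\Th)=\exp\kappa,\qquad\kappa=\sum_{k\geq1}\ell_k(z)\,\ch_k(\Th).$$
Write the coproduct of $v$ as $\sum v'\otimes v''$. For $u=e^\al$ or $u=x$, put
$$\partial_uv=\sum\langle\kappa,u\boxtimes v'\rangle\,v''.$$
By (\ref{eq:additive}) in the second variable, $\partial_u$ is a left derivation of the same homological parity as $u$. Its values on the primitive elements $y$ and on the group-like elements $e^\be$ are those in (\ref{eq:plus}). So $\partial_{e^\al}=\al^+(z)$ and $\partial_x=x^+(z)$.

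Cap product with $\kappa$ is computed by applying the coproduct of $H_\ast(\M\times\M,\Q)$ and evaluating $\kappa$ on one factor. Now $e^\al$ is group-like, $x$ is primitive, and $\kappa$ vanishes on all classes $1\boxtimes v$. Therefore
$$(e^\al\boxtimes v)\cap\kappa=e^\al\boxtimes\al^+(z)v,\qquad(x\boxtimes v)\cap\kappa=1\boxtimes x^+(z)v,\qquad(1\boxtimes v)\cap\kappa=0.$$
Exponentiating,
\begin{align*}
(e^\al\boxtimes v)\cap\exp\kappa&=e^\al\boxtimes\exp(\al^+(z))v,\\
(x\boxtimes v)\cap\exp\kappa&=x\boxtimes v+1\boxtimes x^+(z)v.
\end{align*}
Substituting in (\ref{eq:joyce}) and using (\ref{eq:translate}) gives (\ref{eq:gamma}) and (\ref{eq:xfield}).
\end{proof}

From now on $\A=\Perf(X)$, $d=\dim X$, and $\Th$ is a standard choice. By (\ref{eq:bott}) and Theorem \ref{thm:known}b, $\chi$ extends uniquely to $\Kt_\ast(X)$. We identify $(\Kt_0(X)\oplus\Kt_1(X))\otimes\Q$ with $H^\ast(X,\Q)$ by the Chern character. As in \cite{Gr}, put $v^\vee=(-1)^{\lfloor n/2\rfloor}v$ for $v\in H^n(X,\Q)$, and define the Euler form by
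$$e(v,w)=\int_Xv^\vee\cdot w\cdot\Td(X).$$

\begin{lem}
\label{lem:euler}
On even cohomology, $\chi(v,w)$ equals $e(v,w)+e(w,v)$ for the first standard choice and $e(v,w)$ for the second. The same holds on odd cohomology, up to one overall sign fixed by orientation conventions. If $d$ is even, $\chi$ is non-degenerate. If $d$ is odd, the class of a point lies in its radical.
\end{lem}
\begin{proof}
Global sections induce a map $\lambda:\Ks(X)\ra ku$. After inverting $b$ and tensoring with $\Q$, we claim that $\lambda$ equals the topological index $\lambda'=\int_X\ch(-)\Td(X)$. Use the K\"unneth formula to write $[\mathcal{O}_\Delta]=\sum a_l\boxtimes a_l'$, where the $a_l'$ form a homogeneous basis over $\Q[b^{\pm1}]$. Since $\mathcal{O}_\Delta$ is the kernel of the identity functor, the projection formula gives
$$v=\sum\lambda(va_l)\,a_l'\qquad\text{for all }v.$$
In particular the $a_l$ are linearly independent, so they form a basis. The same identity holds for $\lambda'$, because $\ch(\mathcal{O}_\Delta)=\Delta_\ast(\Td(X)^{-1})$. Taking $v=1$ proves the claim.

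The complex $\cExt$ is obtained by dualizing, tensoring and taking global sections. So on $x\times y:S^i\times S^j\ra\M\times\M$ we have
$$\ch(\cExt)=\int_X\ch((\Xi x)^\vee)\,\ch(\Xi y)\,\Td(X).$$
The right side makes sense for all topological classes and is compatible with $b$. We may therefore take $i=j=0$ or $i=j=1$. Then $\cExt^\vee$ contributes $e(v,w)$, with an overall sign when $i=1$. The summand $\si^\ast\cExt[2n]$ contributes the transposed form, since $(-1)^{ij+k}=1$ in both cases.

We have $e(v,w)=0$ if $\deg v+\deg w>2d$. If $\deg v+\deg w=2d$, then $e(v,w)=\pm\int_Xvw$ and $e(w,v)=(-1)^de(v,w)$. The last two assertions follow from Poincar\'e duality.
\end{proof}

\begin{thm}
\label{thm:variety}
For every $X$ there is an isomorphism of graded vertex algebras $\hat H_\ast(\M,\Q)\cong V(T)\otimes V^{\rm red}$. Here $T=\ker(\ch\circ\Xi)$, the factor $V(T)$ is commutative, and $V^{\rm red}$ is the subalgebra (\ref{eq:red}) of the generalized super-lattice vertex algebra of $(H^\ast(X,\Q),\chi)$ and $\Lambda$, with signs restricted from a lift of $\Lambda$ to $\Ks_0(X)$.
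\end{thm}
\begin{proof}
By Theorem \ref{thm:known}b, $T$ is the subgroup of Proposition \ref{prop:tensor}. The group $K_0/T_0=\Lambda$ is finitely generated, because $\Kt_0(X)$ is. So Theorem \ref{thm:fields} and Proposition \ref{prop:tensor} give $\hat H_\ast(\M,\Q)\cong V(T)\otimes V(K/T)$.

The map $\ch\circ\Xi$ embeds $K/T$ in the Bott lattice of Definition \ref{dfn:lattice} with $A^+=H^{\rm even}(X,\Q)$, $A^-=H^{\rm odd}(X,\Q)$ and $B=\Lambda$. In positive degrees $2n$ and $2n+1$, its image spans $b^nF_{2n}$ and $b^nF_{2n+1}$. The induced embedding of vertex algebras has image (\ref{eq:red}).
\end{proof}

\begin{ex}
\label{ex:sextic}
Let $X\subset\mathbb{P}^5$ be a very general sextic and let $\Th=\cExt^\vee$. Monodromy acts irreducibly on $H^4_{\rm prim}(X,\Q)$, which has dimension $2605$. So the period of the holomorphic $4$-form against a non-zero rational primitive class is not identically zero as $X$ varies, and it is non-zero for very general $X$. By Theorem \ref{thm:known}d, $F_0=F_2$ is spanned by the powers of the hyperplane class, and $F_4=H^\ast(X,\Q)$.

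Primitive classes are orthogonal to $F_0$. Hence $V^{\rm red}$ is the tensor product of the lattice vertex algebra of $\Lambda\cong\Z^5$ with the algebra freely generated by fields $\phi_v(z)=Y(b^2v,z)$, for $v\in H^4_{\rm prim}(X,\Q)$, which satisfy
$$\phi_u(z)\phi_v(w)\sim\frac{-6\int_Xuv}{(z-w)^4}.$$
\end{ex}

\begin{thm}
\label{thm:converse}
Let $V=\hat H_\ast(\M,\Q)$.
\begin{itemize}
\item[1.] $V$ is isomorphic, as a graded vertex algebra, to a generalized super-lattice vertex algebra if and only if $\Xi\otimes\Q$ is bijective in all degrees $i\geq1$.
\item[2.] $V$ has a conformal vector with $L_0=\frac12\deg$ if and only if this condition holds and $d$ is even.
\item[3.] If $V\otimes\C$ has a conformal vector, then $d$ is even and $H^{p,q}(X)=0$ for $|p-q|\geq3$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{thm:known}b, the condition on $\Xi$ says exactly that $K$ is periodic. Part 1 follows from Theorem \ref{thm:fields} and Proposition \ref{prop:invariant}. Part 2 follows from Proposition \ref{prop:conformal} and Lemma \ref{lem:euler}.

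For part 3, the equation $\om_{(0)}=D$ is linear in $\om$. Applying a $\Q$-linear retraction $\C\ra\Q$ gives a solution in $V$, so Proposition \ref{prop:conformal}.1 applies. If $d$ were odd, the element $x=b[\mathcal{O}_{\rm pt}]$ would lie in the radical and satisfy $bx\neq0$. So $d$ is even.

The same proposition gives $F_i=F_{i-2}$ for $i\geq4$. Hence $F_2=H^{\rm even}(X,\Q)$ and $F_3=H^{\rm odd}(X,\Q)$. Its case $i=3$ now shows that every odd class orthogonal to $F_1$ lies in $F_1$.

Let $|p-q|\geq3$. If $p+q$ is even, then $H^{p,q}(X)\subset F_2\otimes\C$, so it vanishes by Theorem \ref{thm:known}d. Suppose that $p+q$ is odd. The Todd class is a sum of classes of type $(k,k)$, so $\chi$ pairs $H^{p,q}(X)$ only with those $H^{p',q'}(X)$ for which $p'-q'=q-p$. By Theorem \ref{thm:known}d, $H^{p,q}(X)$ is therefore orthogonal to $F_1$. So it lies in $F_1\otimes\C$, and it vanishes by the same theorem.
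\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} N. Addington and E. Elmanto, \emph{The Lichtenbaum--Quillen dimension of complex varieties}, arXiv:2312.06930.

\bibitem{AJ} R. Anderson and D. Joyce, \emph{The Pandharipande--Thomas rationality conjecture for superpositive curve classes on projective complex 3-manifolds}, arXiv:2604.05664.

\bibitem{AH} B. Antieau and J. Heller, \emph{Some remarks on topological K-theory of dg categories}, Proc. Amer. Math. Soc. 146 (2018). arXiv:1709.01587.

\bibitem{Bl} A. Blanc, \emph{Topological K-theory of complex noncommutative spaces}, Compos. Math. 152 (2016). arXiv:1211.7360.

\bibitem{BLM} A. Bojko, W. Lim and M. Moreira, \emph{Virasoro constraints for moduli of sheaves and vertex algebras}, Invent. Math. 236 (2024). arXiv:2210.05266.

\bibitem{Bor1} R. Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. USA 83 (1986).

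\bibitem{Bor2} R. Borcherds, \emph{Quantum vertex algebras}, Adv. Stud. Pure Math. 31 (2001).

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, \emph{Cohomologie non ramifi\'ee dans le produit avec une courbe elliptique}, arXiv:1802.04372.

\bibitem{DG} C. Dong and R. Griess, \emph{Integral forms in vertex operator algebras which are invariant under finite groups}, J. Algebra 365 (2012).

\bibitem{FL} E. Friedlander and H. B. Lawson, \emph{Duality relating spaces of algebraic cocycles and cycles}, Topology 36 (1997).

\bibitem{FM} E. Friedlander and B. Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. 110 (1994), no. 529.

\bibitem{FW1} E. Friedlander and M. Walker, \emph{Rational isomorphisms between K-theories and cohomology theories}, Invent. Math. 154 (2003).

\bibitem{FW2} E. Friedlander and M. Walker, \emph{Semi-topological K-theory}, in Handbook of K-theory, Springer, 2005.

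\bibitem{Gr} J. Gross, \emph{The homology of moduli stacks of complexes}, arXiv:1907.03269.

\bibitem{GJT} J. Gross, D. Joyce and Y. Tanaka, \emph{Universal structures in $\C$-linear enumerative invariant theories}, arXiv:2005.05637.

\bibitem{GU} J. Gross and M. Upmeier, \emph{Vertex F-algebra structures on the complex oriented homology of H-spaces}, arXiv:2109.15131.

\bibitem{Joy} D. Joyce, \emph{Ringel--Hall style vertex algebra and Lie algebra structures on the homology of moduli spaces}, preprint.

\bibitem{Kac} V. Kac, \emph{Vertex algebras for beginners}, second edition, Amer. Math. Soc., 1998.

\bibitem{Lat} A. Latyntsev, \emph{Cohomological Hall algebras and vertex algebras}, arXiv:2110.14356.

\bibitem{LM} W. Lim and M. Moreira, \emph{Virasoro constraints and representations for quiver moduli spaces}, arXiv:2403.13982.

\bibitem{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

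\bibitem{PW} C. Pedrini and C. Weibel, \emph{The higher K-theory of complex varieties}, K-Theory 21 (2000).

\bibitem{We} C. Weibel, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
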